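# A short proof of Vasconcelos' conjecture on monomial almost complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I=(x_1^{a_1},\dots,x_n^{a_n},f)\subset R=k[x_1,\dots,x_n]$, where $f$ is a monomial. We give a one-page, self-contained proof that the Rees algebra $R[It]$ is almost Cohen–Macaulay. We write down $n$ elements and show that whether they form a regular sequence on $R[It]$ does not depend on $f$. We then take $f=1$, for which $R[It]$ is a polynomial ring. The same two lemmas give the theorem of Burity, Simis and Tohăneanu in full, including the depth bound for their intermediate ideals and their list of defining equations.

## 1. Introduction

Let $k$ be any field, $R=k[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$. Fix positive integers $a_i$ and a monomial $f\in R$, and put

$$u_i=x_i^{a_i},\qquad J=(u_1,\dots,u_n),\qquad I=(J,f).$$

Every monomial almost complete intersection of finite colength has this form. Put $P=R[y_1,\dots,y_n]$ and $S=P[w]$. The Rees algebra $R[It]$ has dimension $n+1$ and equals $S/\mathcal I$, where

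$$\mathcal I=\ker\bigl(S\to R[t],\quad y_i\mapsto u_it,\quad w\mapsto ft\bigr).$$

Write $\mathcal I_d$ for the part of $\mathcal I$ of degree $d$ in $y_1,\dots,y_n,w$. Depth is always taken at the maximal ideal $(\mathfrak m,y_1,\dots,y_n,w)$. The algebra $R[It]$ is *almost Cohen–Macaulay* if its depth is at least $n$.

### Previous results

Vasconcelos conjectured that $R[It]$ is always almost Cohen–Macaulay [4, Conjecture 4.15]. The case $n=2$ follows from work of Rossi and Swanson [8]; see also [2, 9]. Simis and Tohăneanu [9] also treated ideals in three variables.

Burity, Simis and Tohăneanu proved the conjecture for all *uniform* ideals $(x_1^a,\dots,x_n^a,(x_1\cdots x_n)^b)$. They found explicit generators of $\mathcal I$ [1, Theorem 1.4]. Their main theorem [1, Theorem 2.5] says that $\operatorname{depth}S/\mathcal H\ge n$ for each ideal $\mathcal H$ in a chain that runs from the linear equations up to $\mathcal I$. The proof computes Gröbner bases and colon ideals along the chain. It then takes mapping cones, starting from the Cohen–Macaulayness of the symmetric algebra.

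Lin and Shen [5] proved the full conjecture, and theirs is the simplest earlier proof I know. It has four main steps:

1. finding an infinite Gröbner basis of $\mathcal I$;
2. checking S-pairs for a chain of subideals;
3. analysing the successive colons of their initial ideals;
4. bounding the depth of the first initial ideal by a separate induction.

More recently, Ramirez [7] gave an algorithm for minimal generators of $\mathcal I$.

### Results

Define the sequence $\theta=\theta_1,\dots,\theta_n$ in $P$ by

$$\theta_i=y_i-u_{i+1}\quad(i<n),\qquad \theta_n=y_n .$$

**Theorem A.** *For every monomial $f\neq1$, the image*

$$u_1t-u_2,\quad u_2t-u_3,\quad\dots,\quad u_{n-1}t-u_n,\quad u_nt$$

*of $\theta$ is a regular sequence on $R[It]$. In particular, $R[It]$ is almost Cohen–Macaulay.*

**Theorem B.** *Let $f\ne1$, let $j\ge2$, and let $E$ be any subset of $\mathcal I_j$. Put $\mathcal H=(\mathcal I_1,\dots,\mathcal I_{j-1},E)\subset S$. Then $\theta$ is a regular sequence on $S/\mathcal H$. In particular, $\operatorname{depth}S/\mathcal H\ge n$.*

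Section 2 contains the entire proof of Theorem A, and hence of the conjecture. Section 3 proves Theorem B. Section 4 deduces Theorems 1.4 and 2.5 of [1].

### What is new

The inequality $\operatorname{depth}R[It]\ge n$ is due to [1, 5]. The main contribution here is its proof, which uses only division with remainder and the snake lemma. It needs no defining equations, Gröbner bases or resolutions. It also needs no Cohen–Macaulayness theorem, not even the one for $R[Jt]$.

As far as I know, two features of the statements are also new. The regular sequence is explicit and independent of $f$, and the set $E$ in Theorem B is arbitrary.

Several ingredients have precedents.

- The sequence $\theta$ is part of the classical system of parameters for the Rees algebra of a parameter ideal; see for example [3].
- When $J$ is a reduction of $I$, the filtration in Lemma 2 is essentially Vaz Pinto's filtration of the Sally module [10].
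- The ideals $C_d$ below equal the colons $JI^{d-1}:f^d$, which Muiños and Planas-Vilanova [6] use to describe Rees equations.
- The binomials $h_\gamma$ of Section 3, and the priority given to $w$, appear in [5].

No result of these papers is used in the proofs.

## 2. Proof of the conjecture

Call $\theta$ *weakly regular* on a $P$-module $M$ if each $\theta_i$ acts injectively on $M/(\theta_1,\dots,\theta_{i-1})M$. The module may be zero and need not be finitely generated.

**Lemma 1.** *Let $M_0\subseteq M_1\subseteq\cdots$ be $P$-modules with union $M$. Suppose that for each $d\ge1$ we have $M_d/M_{d-1}\cong P/D_dP$ for some ideal $D_d$ of $R$ containing $J$. Then $\theta$ is weakly regular on $M$ if and only if it is weakly regular on $M_0$.*

*Proof.* We use a standard fact:

> $(*)$ If a sequence is weakly regular on $N/N'$, then it is weakly regular on $N$ if and only if it is weakly regular on $N'$.

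Indeed, let $z$ be the first element of the sequence. By the snake lemma, $z$ has the same kernel on $N$ and on $N'$, and

$$0\to N'/zN'\to N/zN\to (N/N')/z(N/N')\to0$$

is exact. So $(*)$ follows by induction on the length of the sequence.

On $P/D_dP=(R/D_d)[y_1,\dots,y_n]$, the sequence $\theta$ acts as $y_1,\dots,y_n$, so it is weakly regular. By $(*)$ and induction on $d$, it is weakly regular on every $M_d/M_0$. It is then weakly regular on the union $M/M_0$, because any relation $\theta_im=\sum_{l<i}\theta_lm_l$ involves only finitely many elements. Now apply $(*)$ to $M_0\subseteq M$. ∎

Let $P$ act on $R[t]$ through $y_i\mapsto u_it$, and let $A=R[Jt]$ be the image of $P$. For any monomial $f$, **including $f=1$**, the ring $R[It]=A[ft]$ is the union of the $P$-modules

$$F_d=A+A\,ft+\dots+A\,(ft)^d\qquad(d\ge0).$$

For $d\geq1$ put

$$C_d=\sum_{e=1}^{d}\,(J^e:f^e).$$

This is a monomial ideal of $R$ containing $J$.

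**Lemma 2.** *For $d\ge1$, the surjection $P\to F_d/F_{d-1}$ sending $1$ to the class of $(ft)^d$ has kernel $C_dP$.*

*Proof.* Divide the exponent of each $x_i$ by $a_i$ with remainder. This writes every monomial of $R$ uniquely as $gu^\alpha$, where $\alpha\in\mathbb N^n$ and $g$ is a monomial outside $J$. The monomial lies in $J^m$ exactly when $|\alpha|:=\sum\alpha_i\ge m$. Consequently, for every monomial $v\in R$ and every $\alpha$,

$$vu^\alpha\in J^{|\alpha|+e}\iff v\in J^e. \tag{1}$$

The module $F_{d-1}=\sum_{e=1}^{d}\sum_{m\ge0}J^mf^{d-e}\,t^{m+d-e}$ is spanned over $k$ by monomials. A monomial $gy^\alpha\in P$, with $g\in R$, maps to the class of $gu^\alpha f^dt^{|\alpha|+d}$. This class is zero exactly when

$$gu^\alpha f^d\in J^{|\alpha|+e}f^{d-e}\quad\text{for some }1\le e\le d.$$

Cancel $f^{d-e}$ and apply (1). The condition becomes $gf^e\in J^e$ for some such $e$, that is, $g\in C_d$.

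The remaining monomials $gy^\alpha$ have $g\notin J$. By the uniqueness above, they map to distinct monomials outside $F_{d-1}$. These are linearly independent modulo $F_{d-1}$. ∎

**Proof of Theorem A.** By Lemmas 1 and 2, $\theta$ is weakly regular on $A[ft]$ if and only if it is weakly regular on $A$. The second condition does not involve $f$. So it suffices to treat $f=1$, where $A[ft]=R[t]$.

The ring $R[t]$ is free over $B=k[u_1,\dots,u_n,t]$. By a triangular change of variables, $B$ is the polynomial ring in

$$t,\quad u_1,\quad u_1t-u_2,\quad\dots,\quad u_{n-1}t-u_n .$$

The last $n-1$ of these variables are the images of $\theta_1,\dots,\theta_{n-1}$. Modulo them, $\theta_n$ becomes the nonzero element $u_1t^n$ of $k[u_1,t]$. So $\theta$ is weakly regular on $R[t]$, and hence on $R[It]$ for every $f$.

Finally, for $f\neq1$ the images of the $\theta_i$ lie in the maximal ideal $(\mathfrak m,It)$ of $R[It]$. They therefore form a regular sequence, and $\operatorname{depth}R[It]\ge n$. ∎

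## 3. The equations and their truncations

From now on $f\ne1$. For an ideal $\mathcal H$ of $S=P[w]$, let $\operatorname{lc}_d(\mathcal H)\subseteq P$ be the ideal of $w^d$-coefficients of the elements of $\mathcal H$ of $w$-degree at most $d$. If $M_d$ is the image of $P+Pw+\dots+Pw^d$ in $S/\mathcal H$, then

$$M_0=P/(\mathcal H\cap P),\qquad M_d/M_{d-1}\cong P/\operatorname{lc}_d(\mathcal H)\quad(d\geq 1). \tag{2}$$

For $\mathcal H=\mathcal I$ we have $M_d=F_d$. So Lemma 2 says that

$$\operatorname{lc}_d(\mathcal I)=C_dP\qquad(d\ge1). \tag{3}$$

The ideal $\mathcal I$ contains the binomials

$$K_{il}=u_iy_l-u_ly_i,\qquad h_\gamma=\frac{u^\gamma w^{|\gamma|}-f^{|\gamma|}y^\gamma}{\gcd(u^\gamma,f^{|\gamma|})}\quad(0\ne\gamma\in\mathbb N^n).$$

The leading coefficient of $h_\gamma$ in $w$ is $c_\gamma=u^\gamma/\gcd(u^\gamma,f^{|\gamma|})$. The $c_\gamma$ with $|\gamma|=e$ generate $J^e:f^e$. Hence the condition

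$$C_d=(c_\gamma:\ \gamma\in\Gamma,\ |\gamma|\le d)\quad\text{for all }d\ge1 \tag{4}$$

holds for $\Gamma=\mathbb N^n\setminus\{0\}$.

**Lemma 3.** *Let $\Gamma\subseteq\mathbb N^n\setminus\{0\}$ satisfy (4). Every $G\in\mathcal I$ with $\deg_wG\le d$ lies in the ideal generated by the $K_{il}$ and the $h_\gamma$ with $\gamma\in\Gamma$ and $|\gamma|\le d$.*

*Proof.* We use induction on $d$. Suppose $d\ge1$. By (3) and (4), the $w^d$-coefficient of $G$ is $\sum g_\gamma c_\gamma$, with $g_\gamma\in P$, $\gamma\in\Gamma$ and $|\gamma|\le d$. Subtracting $\sum g_\gamma w^{d-|\gamma|}h_\gamma$ from $G$ leaves an element of $\mathcal I$ of $w$-degree less than $d$.

For $d=0$, note that $\mathcal I\cap P$ is the kernel of a monomial map. It is therefore spanned by differences of monomials $gy^\alpha-g'y^\beta$ with $gu^\alpha=g'u^\beta$ and $|\alpha|=|\beta|$. If $\alpha=\beta$, the difference is zero. Otherwise choose $i,l$ with $\alpha_i<\beta_i$ and $\alpha_l>\beta_l$. Then $u_iy_l$ divides $gy^\alpha$. Modulo $K_{il}$ we may replace this factor by $u_ly_i$, which lowers $\sum_s|\alpha_s-\beta_s|$. Repeating this reduces the difference to zero. ∎

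**Proof of Theorem B.** Let $U=\{G\in\mathcal I:\deg_wG<j\}$. Since $j\ge 2$, Lemma 3 gives $U\subseteq\mathcal H$. Hence

$$\mathcal H\cap P=\mathcal I\cap P,\qquad \operatorname{lc}_d(\mathcal H)=C_dP\quad(1\le d<j).$$

The $w^j$-coefficients of the elements of $E$ lie in $R$. Let $D\subseteq R$ be the ideal generated by these coefficients and $C_{j-1}$, so that $J\subseteq D$. We claim that

$$\operatorname{lc}_d(\mathcal H)=DP\qquad(d\ge j). \tag{5}$$

Consider the $P$-module $V=U+wU+PE\subseteq\mathcal H$. Its elements have $w$-degree at most $j$. By (3), their $w^j$-coefficients form the ideal $DP$. This gives the inclusion $\supseteq$ in (5).

Conversely, let $G\in\mathcal H$ have $w$-degree at least $j$. Since $V$ contains the generators of $\mathcal H$, we can write

$$G=v_0+wv_1+\dots+w^sv_s,\qquad v_i\in V.$$

Choose such an expression with $s$ minimal. If $\deg_wv_s<j$, then $s>0$ and $v_s\in U$. But then $v_{s-1}+wv_s\in V$, which contradicts minimality. So $\deg_wv_s=j$, and $G$ has the same leading coefficient as $v_s$. This proves (5).

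By (2), Lemma 1 now applies to $S/\mathcal H$ with $M_0=A$. The proof of Theorem A showed that $\theta$ is weakly regular on $A$, so it is weakly regular on $S/\mathcal H$. Both $\theta$ and $\mathcal H$ lie in $(\mathfrak m,y_1,\dots,y_n,w)$, and the theorem follows. ∎

**Remark.** The colon ideals studied in [1, Propositions 2.3 and 2.4] were not needed, but (5) computes them. If $h\in\mathcal I_j$ has $w^j$-coefficient $c$, then

$$\mathcal H:h=(D:_Rc)\,S.$$

Indeed, if $r\in D:_Rc$, then $rh$ has the same $w^j$-coefficient as some $v\in V$. So $rh-v\in U$ and $rh\in\mathcal H$. Conversely, if $Gh\in\mathcal H$, then (5) puts the leading coefficient of $G$ in $DP:c=(D:_Rc)P$. Remove the leading term of $G$ and induct on $\deg_wG$.

## 4. The theorems of Burity, Simis and Tohăneanu

Let $n\ge2$ and $0<b<a$, and take $u_i=x_i^a$ and $f=(x_1\cdots x_n)^b$. Put

$$p=\min\{n,\lceil a/b\rceil\},$$

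so that $2\le p\le n$ and $(p-1)b<a$. Write $[m]=\{1,\dots,m\}$ and $m^+=\max\{m,0\}$. For $T\subseteq[n]$, write $x_T=\prod_{i\in T}x_i$ and $y_T=\prod_{i\in T}y_i$.

If $|T|=d\ge1$ and $\gamma$ is the indicator vector of $T$, then $h_\gamma$ is

$$H_T=x_T^{(a-db)^+}w^d-x_T^{(db-a)^+}\,x_{[n]\setminus T}^{\,db}\;y_T .$$

Its leading coefficient is $c_T=x_T^{(a-db)^+}$. Let $\mathcal T$ consist of $[p]$ and all $T\subseteq[n]$ with $1\le|T|<p$. The $H_T$ with $T\in\mathcal T$ are the forms called $L_i$ and $H_d^{i_1,\dots,i_d}$ in [1].

Recall that if two polynomials are written as linear combinations of two given elements, the determinant of the coefficient matrix is called a *Sylvester form* of those polynomials.

**Theorem C** ([1, Theorems 1.4 and 2.5]).

1. *The ideal $\mathcal I$ is generated by the $\binom n2+\sum_{d=1}^{p-1}\binom nd+1$ quasi-homogeneous binomials $K_{il}$ $(i<l)$ and $H_T$ $(T\in\mathcal T)$.*
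2. *Let $2\le j\le p$. Let $\mathcal H$ be generated by the $K_{il}$, all $H_T$ with $|T|<j$, and any collection of $H_T$ with $|T|=j$. Then $\operatorname{depth}S/\mathcal H\ge n$.*
3. *Each $H_T$ with $2\le|T|\le p$ is an iterated Sylvester form of the linear equations.*
4. *The relation type of $I$ is $p$. The reduction number of $IR_{\mathfrak m}$ with respect to any $n$-generated reduction is $p-1$.*

The ideals $\mathcal H(i_1,\dots,i_j)$ of [1, Theorem 2.5] are those in part 2 for which the collection is a lexicographic initial segment.

*Proof.* **1.** The binomials are homogeneous for the weights $\deg x_i=1$, $\deg y_i=a$ and $\deg w=nb$. By Lemma 3, it suffices to find, for each $\gamma\ne0$, a set $T\in\mathcal T$ with $|T|\le e:=|\gamma|$ such that $c_T$ divides

$$c_\gamma=\prod_i x_i^{(a\gamma_i-eb)^+}.$$

If $a\le nb$ and $e\ge p$, take $T=[p]$, for which $c_T=1$.

Otherwise, either $e<p$, or $a>nb$ and $p=n$. Let $q=\max_i\gamma_i$ and $T=\{i:\gamma_i=q\}$. In both cases $|T|\le e$ and $T\in\mathcal T$. It is enough to show that $a-|T|b\le aq-eb$, that is,

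$$(e-|T|)\,b\le(q-1)\,a .$$

If $q=1$, both sides vanish. If $q\ge2$ and $e<p$, the inequality follows from $eb<a$. If $a>nb$, it follows from $e-|T|\le n(q-1)$.

**2.** We have just verified (4) for the indicator vectors of $\mathcal T$. By Lemma 3, the $K_{il}$ and the $H_T$ with $|T|<j$ therefore generate $(\mathcal I_1,\dots,\mathcal I_{j-1})$. So Theorem B applies.

**3.** Write $T=T'\sqcup\{l\}$ and $d=|T|$. Put $z=x_{[n]\setminus T}$, $\varepsilon=(a-db)^+$ and $\eta=(db-a)^+$. Since $\varepsilon-\eta=a-db$ and $(d-1)b<a$, we have

$$
\begin{pmatrix}H_{\{l\}}\\ H_{T'}\end{pmatrix}
=
\begin{pmatrix}
x_l^{\varepsilon}\,w & -x_{T'}^{\eta}\,z^{b}\,y_l\\
-x_l^{\eta}\,z^{(d-1)b}\,y_{T'} & x_{T'}^{\varepsilon}\,w^{d-1}
\end{pmatrix}
\begin{pmatrix}x_l^{\,a-b-\varepsilon}\\ x_{T'}^{\,b-\eta}\end{pmatrix}.
$$

The exponents $a-b-\varepsilon$ and $b-\eta$ are positive, and the determinant of the square matrix is $H_T$. The claim follows by induction on $d$.

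**4.** All the generators in part 1 except $H_{[p]}$ lie in $\mathfrak mS$. The form $H_{[p]}$ does not: it has the term $w^p$ if $a\le nb$, and the term $-y_1\cdots y_n$ otherwise. So the special fibre $S/(\mathcal I+\mathfrak mS)$ is the quotient of $k[y_1,\dots,y_n,w]$ by one nonzero form of degree $p$. Hence $\mathcal I$ needs a generator of degree $p$, and by part 1 it needs none of higher degree.

An $n$-generated reduction of $IR_{\mathfrak m}$ gives a linear system of parameters of the special fibre. The quotient by this system is isomorphic to $k[Z]/(Z^p)$. By Nakayama's lemma, the reduction number is the top degree of this quotient, which is $p-1$. ∎
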